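# A short proof of Zhilova's higher-order Berry–Esseen inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Zhilova's higher-order Berry–Esseen inequality on Euclidean balls, with an absolute constant. It rests on two observations. First, Gaussian noise can be removed at a dimension-free cost if the radius of the ball is recentred. Second, up to smooth terms, the error for $n$ summands is the convolution square of the error for $n/2$ summands.

## 1. The theorem and its known proofs

**Theorem** (Zhilova [9, Theorem 2.1]). *Let $K\ge3$ be an integer. Let $X,Y$ be random vectors in $\mathbb R^p$ with finite $K$-th moments and the same mixed moments of orders $1,\dots,K-1$. Suppose that $Y\overset d=Z+U$, where $Z,U$ are independent, $Z\sim N(0,\Sigma_z)$, and $\Sigma_z$ is positive definite. Put $C_z=\|\Sigma_z^{-1/2}\|_{\rm op}$. Let $S_n$ and $\tilde S_n$ be $n^{-1/2}$ times the sums of $n$ independent copies of $X$ and of $Y$, respectively. Then*

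$$
\sup_B\big|\mathbf P(S_n\in B)-\mathbf P(\tilde S_n\in B)\big|
\le C\,\frac{\{C_z^K\,\mathbf E(|X|^K+|Y|^K)\}^{1/(K-2)}}{\sqrt n},
$$

*where $B$ ranges over all closed Euclidean balls.*

In [9] the constant $C$ depends on $K$. We obtain $C=11000$ for all $K,p,n$, without trying to optimize it. The inequality is the central result of [9] and the key to its bootstrap applications, which we do not reprove.

**Known proofs.** For $K=3$ and standard normal $Y$, the theorem is due to Bentkus [1]; Raič [6] gave a proof by Stein's method. Senatov [8] had earlier found a bound on balls whose main term is dimension-free. I know two routes to the general case.

- Zhilova's original proof extends Bentkus's scheme. In that scheme one constructs a smooth cutoff whose derivatives live in a thin shell. The terms of a Lindeberg sum are then estimated in different ways in different ranges, with the induction hypothesis used inside these estimates. The proof is in the supplement to [9], where the constant is reached at display (A.52).
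- Recent dimension-free normal approximations can be applied to both sums. The convex-set bounds of Ling [4] and Zhilova [10] give $K=3$, and [10] also gives $K=4$. Zhilova's theorem on ellipsoids [11, Theorem 2.1] gives every $K$, with $C\le286$, and needs only two matching moments. It is stronger than the theorem above, but its proof is long: it uses ellipsoidal brackets and a truncation argument, and is completed in Appendix H of [11].

**What is new.** The contribution here is the proof, which makes two simplifications.

1. *There is no cutoff function.* The classical Gaussian smoothing inequality pays for the length $\sqrt{pt}$ of an $N(0,tI)$ noise vector. Comparing the radius $r$ before smoothing with the radius $\sqrt{r^2+pt}$ after smoothing reduces the cost to order $\sqrt t$. Chebyshev's inequality suffices for this (Lemma 3).
2. *There is no induction inside the Lindeberg sum.* All its terms receive the same total variation bound, after which $K$ disappears (Lemma 1). A three-term identity then gives the recursion $d_n\le\frac12d_{\lceil n/2\rceil}+\text{const}$ for the normalized error.

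No normal approximation theorem, Gaussian perimeter theorem or lemma of [9] is assumed.

**Credit.** Replacing summands one at a time is Lindeberg's method [3]. Combining it with Gaussian smoothing and induction goes back to Bergström [2]; see also [7]. The Hermite estimate in Lemma 1 is standard. The shell bound in Lemma 2 is known [7], and we include a proof. Splitting a sum into two halves that smooth each other appears, in other forms, in Mattner's one-dimensional convolution inequality [5] and in [10].

I have not found Lemma 3 in the literature. However, I know [8] only from its abstract, and my descriptions of the proofs in [9] and [11] rely on the accounts in their main texts.

## 2. Proof

Products and powers of measures are convolutions. For a finite signed measure $\mu$ on $\mathbb R^p$, put

$$
\|\mu\|=\sup_B|\mu(B)|,\qquad \|\mu\|_1=|\mu|(\mathbb R^p).
$$

Then $\|\mu\|\le\|\mu\|_1$, and convolution with a probability measure does not increase $\|\cdot\|_1$. Since translates of balls are balls,

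$$
\|\mu\nu\|\le\|\mu\|\,\|\nu\|_1. \tag{1}
$$

Let $G_t=N(0,tI_p)$. We say that a law *contains* $G_t$ if it is the convolution of $G_t$ with a probability measure.

Multiplying $X$ and $Y$ by $C_z$, we may assume that $C_z=1$, so that $\Sigma_z\succeq I_p$. Let $P,Q$ be the laws of $X,Y$. Then $Q^k$ contains $G_k$ for every $k$. Set

$$
D_n=P^n-Q^n,\qquad \beta=\mathbf E(|X|^K+|Y|^K),\qquad b=\beta^{1/(K-2)}.
$$

We have $b\ge1$, because $\mathbf E|Y|^2\ge1$. Since dilates of balls are balls, our goal is

$$
\|D_n\|\le 11000\,b/\sqrt n .
$$

### Adding noise

**Lemma 1.** *For all $n\ge1$ and $t>0$, we have $\|D_nG_t\|_1\le 2b/\sqrt t$.*

*Proof.* Let $\varphi_t$ be the density of $G_t$. The measure $(P-Q)G_t$ has density

$$
y\mapsto\int\varphi_t(y-x)\,(P-Q)(dx).
$$

Expand $\varphi_t(y-x)$ in $x$ to degree $K-1$. The Taylor polynomial integrates to zero against $P-Q$, since the moments agree. The remainder, in integral form, has $L^1(dy)$-norm at most

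$$
\frac1{K!}\int\big|(x\cdot\nabla)^K\varphi_t(y)\big|\,dy
=\frac{|x|^K}{t^{K/2}}\,\frac{\mathbf E|H_K(g)|}{K!}
\le\frac{|x|^K}{2t^{K/2}}.
$$

Here $g\sim N(0,1)$ and $H_K$ is the Hermite polynomial, for which $\mathbf EH_K(g)^2=K!$. Integrating against $|P-Q|$ gives

$$
\|(P-Q)G_t\|_1\le\tfrac12\beta\,t^{-K/2}\qquad(t>0). \tag{2}
$$

The lemma is trivial for $t\le b^2$, so assume $t>b^2\ge1$. Write $D_n=\sum_{k=0}^{n-1}P^{n-1-k}(P-Q)Q^k$. Since $Q^kG_t$ contains $G_{t+k}$, (2) gives

$$
\|D_nG_t\|_1\le\frac\beta2\sum_{k\ge0}(t+k)^{-K/2}
\le\frac\beta2\Big(t^{-K/2}+\frac{2\,t^{1-K/2}}{K-2}\Big)
\le\frac32\Big(\frac b{\sqrt t}\Big)^{K-2}\le\frac{2b}{\sqrt t}.\qquad\square
$$

### Removing noise

**Lemma 2.** *A law containing $G_v$ gives mass at most $\frac54h/\sqrt v$ to every shell $\{u<|x|\le u+h\}$.*

*Proof.* By scaling and conditioning, it suffices to show that $|a+\xi|$ has density at most $5/4$, where $a\in\mathbb R^p$ and $\xi\sim G_1$. The noncentral chi-square variable $|a+\xi|^2$ has the law of $\chi^2_{p+2N}$, with $N$ Poisson of mean $|a|^2/2$. Indeed, both have Laplace transform $(1+2z)^{-p/2}e^{-z|a|^2/(1+2z)}$.

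It therefore suffices to bound each chi density $f(r)\propto r^{m-1}e^{-r^2/2}$, $m\ge1$. Its maximum is at $r_0=\sqrt{m-1}$, and for $r>r_0$,

$$
(\log f)'(r)=-(r-r_0)(1+r_0/r)\ge-2(r-r_0).
$$

Hence $1\ge f(r_0)\int_0^\infty e^{-y^2}dy$, so $f(r_0)\le2/\sqrt\pi<5/4$. $\square$

**Lemma 3.** *Let $\mu,\nu$ be probability measures, and suppose that $\nu$ contains $G_v$. Then for every $t>0$,*

$$
\|\mu-\nu\|\le9\,\|(\mu-\nu)G_t\|+100\sqrt{t/v}.
$$

*Proof.* By translation it suffices to consider the balls $B_r$ centred at the origin. Put $r'=\sqrt{r^2+pt}$ and $s=2\sqrt t$. For a probability measure $\lambda$, let

$$
w(\lambda)=\sup_{u\in\mathbb R}\,(\lambda G_t)\{u<|x|\le u+5s\}.
$$

We claim that

$$
|\lambda(B_r)-(\lambda G_t)(B_{r'})|\le4w(\lambda). \tag{3}
$$

Take independent $V\sim\lambda$ and $W\sim G_t$, and set

$$
R=|V+W|,\qquad \rho=\sqrt{|V|^2+pt}.
$$

Given $V$, the variable $R^2-\rho^2=2\,V\cdot W+|W|^2-pt$ has second moment $4t|V|^2+2pt^2\le s^2\rho^2$. Since $|R-\rho|\le|R^2-\rho^2|/\rho$, Chebyshev's inequality gives

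$$
\mathbf P\big(|R-\rho|\ge js\;\big|\;V\big)\le j^{-2}\qquad(j\ge1). \tag{4}
$$

In particular, if $\rho\in[u,u+s]$, then $R\in(u-2s,u+3s)$ with conditional probability at least $3/4$. Thus

$$
\mathbf P(u\le\rho\le u+s)\le\tfrac43w(\lambda)\qquad(u\in\mathbb R). \tag{5}
$$

The difference in (3) equals $\mathbf P(\rho\le r'<R)-\mathbf P(R\le r'<\rho)$. On each of these two events, $\rho$ lies on a fixed side of $r'$, and $|R-\rho|\ge|\rho-r'|$. Split the event according to the integer $j\ge0$ for which $js\le|\rho-r'|<(j+1)s$. By (4) and (5), each of the two probabilities is at most

$$
\tfrac43w(\lambda)\Big(1+\sum_{j\ge1}j^{-2}\Big)\le4w(\lambda).
$$

This proves (3).

Now put $\varepsilon=\|(\mu-\nu)G_t\|$. A shell is a difference of two balls (possibly empty), so $w(\mu)\le w(\nu)+2\varepsilon$. Lemma 2 gives $w(\nu)\le\frac{25}2\sqrt{t/v}$. Applying (3) to $\mu$ and to $\nu$, we get

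$$
|\mu(B_r)-\nu(B_r)|\le\varepsilon+4w(\mu)+4w(\nu)\le9\varepsilon+100\sqrt{t/v}.\qquad\square
$$

### Halving

*Proof of the theorem.* Let $n\ge2$, $k=\lceil n/2\rceil$ and $l=\lfloor n/2\rfloor$. Expanding $P^n=(Q^k+D_k)(Q^l+D_l)$ gives

$$
D_n=D_kD_l+D_kQ^l+D_lQ^k.
$$

Convolve this identity with $G_t$. By (1), Lemma 1 and $k,l\ge n/4$,

$$
\|D_nG_t\|\le\|D_k\|\,\|D_lG_t\|_1+\|D_kG_l\|_1+\|D_lG_k\|_1
\le\frac{2b}{\sqrt t}\,\|D_k\|+\frac{8b}{\sqrt n}.
$$

Apply Lemma 3 with $\mu=P^n$, $\nu=Q^n$, $v=n$ and $\sqrt t=54b$:

$$
\|D_n\|\le\frac13\|D_k\|+\frac{5472\,b}{\sqrt n}.
$$

Put $d_n=\sqrt n\,\|D_n\|/b$. Since $n/k\le2$ and $\sqrt2/3<1/2$,

$$
d_n\le\tfrac12d_{\lceil n/2\rceil}+5500.
$$

As $d_1\le1$, it follows that $d_n\le11000$ for all $n$. $\blacksquare$

## 3. Two by-products

**Non-identically distributed summands.** The other Berry–Esseen theorem of [9], its Theorem 2.2, also follows. Let $S_n=n^{-1/2}\sum_iX_i$ and $\tilde S_n=n^{-1/2}\sum_iY_i$ have independent summands. Suppose that each pair $X_i,Y_i$ satisfies the hypotheses of the theorem, with Gaussian covariance $\Sigma_{z,i}$. Put

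$$
\bar C_z=\Big\|\Big(\frac1n\sum_i\Sigma_{z,i}\Big)^{-1/2}\Big\|_{\rm op},\qquad
L=\bar C_z^K\,n^{-K/2}\sum_i\mathbf E(|X_i|^K+|Y_i|^K).
$$

Let $\mu,\nu$ be the laws of $\bar C_zS_n$ and $\bar C_z\tilde S_n$, so that $\nu$ contains $G_1$. Inequality (2) used only the matching moments. Replacing the summands one at a time therefore gives $\|(\mu-\nu)G_t\|_1\le\frac12Lt^{-K/2}$. Lemma 3 with $v=1$ and $\sqrt t=L^{1/(K+1)}$ yields

$$
\sup_B\big|\mathbf P(S_n\in B)-\mathbf P(\tilde S_n\in B)\big|\le105\,L^{1/(K+1)}.
$$

This is [9, Theorem 2.2] with an absolute constant. The better exponent $1/(K-2)$ follows from [11] and is not reproved here.

**Pseudomoments.** Section 2 used moments only through the difference $P-Q$ and the inequality $b\ge1$. So let $P,Q$ be any laws such that $Q$ contains $G_1$, the pseudomoment $\kappa=\int|x|^K\,d|P-Q|$ is finite, and $P-Q$ annihilates all polynomials of degree less than $K$. The same proof, with $\beta=\max(1,\kappa)$, gives

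$$
\|P^n-Q^n\|\le11000\,\max(1,\kappa)^{1/(K-2)}\big/\sqrt n .
$$

Here $P$ and $Q$ may have infinite variance, in which case the normal approximation theorems of [4, 10, 11] do not apply to them.
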